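\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{rmk}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title{Rigidity of graph joins in $\ell_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kitson and Power conjectured that, for $p\neq 2$, a graph is generically rigid in $\ell_p^d$ exactly when it has $d$ edge-disjoint spanning trees. We prove this in every dimension $d$, and for every even $p\geq 4$, for the join of any two graphs with at least $d$ vertices each. The rigidity matrix of such a join always has the largest rank allowed by its numbers of edges and vertices. As a consequence, we determine which complete bipartite and complete multipartite graphs are rigid in these spaces. This is an $\ell_p$-analogue of the Bolker--Roth theorem, and it has none of the exceptions that occur in Euclidean space. The proof sends two vertices to infinity along a coordinate axis and then recovers the rank that is lost in the limit.
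\end{abstract}

\section{Introduction}

A graph drawn in a normed space is \emph{rigid} if every continuous motion of its vertices that preserves the edge lengths comes from isometries of the space. In Euclidean space of high dimension, rigidity cannot be decided by counting edges, and complete bipartite graphs are among the standard counterexamples \cite{BolkerRoth,Whiteley}. Kitson and Power \cite{KitsonPower} predicted that counting does suffice once the Euclidean norm is replaced by an $\ell_p$-norm with $p\neq 2$.

We confirm this prediction, for even $p$, for all graphs that contain a spanning complete bipartite subgraph whose sides are at least as large as the dimension. There is no condition on the edges inside the two sides, and no relation is required between $p$ and the dimension. We do not prove the conjecture for arbitrary graphs.

\subsection{Rigidity and spanning trees}

All graphs are finite and simple. Let $G=(V,E)$ be a graph with $n$ vertices, let $d$ be a positive integer, and write $[d]=\{1,2,\dots,d\}$. For $1<p<\infty$, let $\ell_p^d$ denote $\RR^d$ with the $\ell_p$-norm. A placement of $G$ in $\ell_p^d$ is an array $(x_{il})\in\RR^{V\times[d]}$, and its edge lengths are recorded by the map
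\begin{equation}\label{measure-eq}
\RR^{V\times[d]}\to\RR^E,\qquad (x_{il})\mapsto\Big(\sum_{l=1}^d|x_{il}-x_{jl}|^p\Big)_{ij\in E}.
\end{equation}
Let $r_d(G)$ be the maximal rank of the differential of this map. When $p\neq 2$, the only continuous families of isometries of $\ell_p^d$ through the identity consist of translations. Accordingly, we say that $G$ is \emph{$d$-rigid} if $r_d(G)=d(n-1)$ and \emph{$d$-independent} if $r_d(G)=|E|$. When $p\geq 4$ is an even integer, $G$ is $d$-rigid if and only if its generic placements are rigid in the sense of the first paragraph; see \cite{KitsonPower} and \cite[\S2.2]{SugiyamaTanigawa}.

\begin{conj}[Kitson and Power {\cite[Rem.~3.16]{KitsonPower}}]\label{kp-conj}
Suppose $1<p<\infty$ and $p\neq2$. A graph is $d$-rigid if and only if it contains $d$ edge-disjoint spanning trees.
\end{conj}

Kitson and Power showed that the condition is necessary, and that it is sufficient when $d=2$. An equivalent form of the conjecture asserts that every union of $d$ forests is $d$-independent. Dewar, Kitson, and Nixon \cite{DKN} proved this for three classes of graphs: those with at most $2d$ vertices, those with minimum degree at most $d+1$ and maximum degree at most $d+2$, and, for $d=3$, triangulations of the projective plane. They also described several local operations that preserve independence. Sugiyama and Tanigawa \cite[\S2.5]{SugiyamaTanigawa} observed that, for fixed $d$, the random graph process almost surely becomes $d$-rigid as soon as its minimum degree reaches $d$.

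For even $p$, the conjecture is a statement about secant varieties. Let $X_G\subseteq\CC^E$ be the closure of the set of points $((x_i-x_j)^p)_{ij\in E}$ with $x\in\CC^V$. This is a coordinate projection of the \emph{$p$-Cayley--Menger variety} of \cite{CMNT,SugiyamaTanigawa}, and $r_d(G)$ is the dimension of its $d$th secant variety. If $G$ is connected, then the expected value of this dimension is $\min\{|E|,d(n-1)\}$.

\subsection{Rigidity and joins}

From now on, $p\geq4$ is a fixed even integer.

\begin{defn}
A graph $G=(V,E)$ is a \emph{$d$-join} if there is a partition $V=A\sqcup B$ with $|A|\geq d$ and $|B|\geq d$ such that every vertex in $A$ is adjacent to every vertex in $B$. We call $A$ and $B$ the \emph{sides} of $G$. An edge is \emph{inner} if both of its ends lie in the same side.
\end{defn}

Our main result says that the secant variety of a join has the expected dimension.

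\begin{thm}\label{main-thm}
If $G=(V,E)$ is a $d$-join with $n$ vertices, then
\[
r_d(G)=\min\{|E|,\ d(n-1)\}.
\]
In particular, Conjecture~\ref{kp-conj} holds for all $d$-joins and all even $p\geq4$.
\end{thm}

The second claim follows from the first because a graph with $d$ edge-disjoint spanning trees has at least $d(n-1)$ edges. The theorem gives a complete answer for multipartite graphs.

\begin{thm}\label{multi-thm}
A complete multipartite graph with $n$ vertices is $d$-rigid if and only if it has at least $d(n-1)$ edges. Moreover, $r_d(K_{s,t})=\min\{st,\ d(s+t-1)\}$ for all positive integers $s$, $t$, $d$.
\end{thm}

\begin{ex}
Suppose $s,t\geq d$. Then $K_{s,t}$ is $d$-rigid if and only if $(s-d)(t-d)\geq d(d-1)$. If equality holds, then deleting any edge destroys rigidity. For $d=3$ the equality cases are $K_{4,9}$ and $K_{5,6}$, and in every dimension they include $K_{2d-1,2d}$. When the inequality fails, adding \emph{any} $d(d-1)-(s-d)(t-d)$ inner edges to $K_{s,t}$ produces a $d$-rigid graph.
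\end{ex}

\begin{rmk}
The Euclidean answer is quite different. For $d\geq2$ and $s+t\geq3$, the graph $K_{s,t}$ is generically rigid in $\ell_2^d$ if and only if $s,t\geq d+1$ and $s+t\geq\binom{d+2}{2}$ \cite{BolkerRoth,Whiteley}. Thus $K_{2d-1,2d}$ is flexible in $\ell_2^d$ for all $d\geq5$, although it has $\binom d2$ more edges than the Euclidean count requires. Sun and Ye \cite{SunYe} have studied the corresponding Euclidean motions of joins.
\end{rmk}

A placement is \emph{globally rigid} if its edge lengths determine it up to isometry. Sugiyama and Tanigawa \cite[\S2.5]{SugiyamaTanigawa} proved, for even $p\geq4$, that every generic placement in $\ell_p^d$ of a $2$-connected, $(d+1)$-rigid graph is globally rigid. Since a $(d+1)$-join is $2$-connected, we obtain the following.

\begin{cor}\label{global-cor}
If $G$ is a $(d+1)$-join with $n$ vertices and at least $(d+1)(n-1)$ edges, then every generic placement of $G$ in $\ell_p^d$ is globally rigid.
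\end{cor}

The earlier argument closest to ours is the \emph{bracing} operation of \cite[\S3.2]{DKN}, which is used there to show that $K_{2d}$ is $d$-rigid. Bracing passes from dimension $d-1$ to dimension $d$ by adding two adjacent vertices with the same $2d-2$ neighbors, and it requires the original graph to be independent. We also add two adjacent vertices and one dimension. However, our two vertices may have few common neighbors or none, and then the original graph is usually dependent. The main work is to show that its dependencies disappear in the higher dimension.

The paper is organized as follows. Section~\ref{prelim-sect} sets up the linear algebra. Section~\ref{adding-sect} proves two criteria for adding vertices, which apply to arbitrary graphs. In Section~\ref{join-sect} we combine them to prove Theorems~\ref{main-thm} and \ref{multi-thm}. Section~\ref{future-sect} lists some remaining questions.

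\section{Motions and stresses}\label{prelim-sect}

Set $q=p-1$, so that $q\geq3$ is odd. We write $N(v)$ for the set of neighbors of a vertex $v$. This section fixes notation and records two ways of simplifying a graph.

\subsection{The rigidity matrix}

Since \eqref{measure-eq} is a polynomial map, we may treat the coordinates $x_{il}$ as indeterminates. Let $\KK$ be the field that they generate over $\QQ$. A \emph{$d$-motion} of $G$ is an array $u\in\KK^{V\times[d]}$ satisfying
\begin{equation}\label{motion-eq}
\sum_{l=1}^d(x_{il}-x_{jl})^q(u_{il}-u_{jl})=0\qquad\text{for all }ij\in E.
\end{equation}
The coefficient matrix $R_d(G)$ of this system has rank $r_d(G)$. A motion is a \emph{translation} if $u_{il}$ depends only on $l$. Thus $G$ is $d$-rigid if and only if all of its $d$-motions are translations.

A \emph{$d$-stress} of $G$ is a linear relation $\omega\in\KK^E$ among the rows of $R_d(G)$. The space of $d$-stresses has dimension
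\[
\sigma_d(G)=|E|-r_d(G).
\]
If $F\subseteq E$, then the stresses of $G-F$ are the stresses of $G$ that vanish on $F$. All of these dimensions may be computed over any subfield of $\KK$ that contains the coefficients of the relevant system.

We often bound ranks by \emph{degeneration}. The rank of a matrix of rational functions is unchanged when rows and columns are rescaled by nonzero factors. It cannot increase when we substitute a value for an indeterminate, or let an indeterminate tend to infinity, provided that all entries remain finite.

We also use two facts about generic matrices. First, linearly independent polynomials $f_1,\dots,f_m\in\QQ[y_1,\dots,y_k]$, evaluated at $s$ points with algebraically independent coordinates, give a matrix of rank $\min\{m,s\}$. Second, for a fixed vertex $v$, the entries of the matrix
\begin{equation}\label{generic-eq}
\big((x_{vl}-x_{il})^q\big)_{i\neq v,\ l\in[d]}
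\end{equation}
are algebraically independent over $\QQ$, so all of its minors are nonzero.

\subsection{Removing vertices and forests}

Our first lemma is the usual $0$-extension; compare \cite[\S4.1]{DKN}.

\begin{lem}\label{zero-lem}
Let $v$ be a vertex of $G$.
\begin{itemize}
\item[(a)] If $\deg v\leq d$, then $\sigma_d(G)=\sigma_d(G-v)$.
\item[(b)] If $\deg v\geq d$ and $G-v$ is $d$-rigid, then $G$ is $d$-rigid.
\end{itemize}
\end{lem}

\begin{proof}
The $d$ columns of $R_d(G)$ indexed by $v$ are supported on the edges at $v$, where they form a submatrix of \eqref{generic-eq}. In case (a) this submatrix has independent rows, so every stress vanishes on the edges at $v$. In case (b) it has independent columns, so a motion that vanishes away from $v$ also vanishes at $v$.
\end{proof}

Now suppose that $V$ is totally ordered. If a vertex $i$ has a neighbor smaller than itself, let $\pi(i)$ be its smallest neighbor. The edges $i\pi(i)$ form the \emph{forest of the order}. This is a version of the scan-first search forest of \cite{CKT}. When the first vertex is adjacent to all others, the next lemma recovers the coning theorem of \cite[\S3.1]{DKN}.

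\begin{lem}\label{forest-lem}
If $d\geq2$ and $T$ is the forest of an order on $V$, then $\sigma_d(G)\leq\sigma_{d-1}(G-T)$.
\end{lem}

\begin{proof}
Identify $V$ with $[n]$ and substitute $x_{id}=t^{n+1-i}$. In column $(i,d)$ of $R_d(G)$, the entry in row $ij$ then has degree $q(n+1-\min\{i,j\})$ in $t$. If $\pi(i)$ is defined, this degree is maximal only for $j=\pi(i)$. After rescaling the column and letting $t\to\infty$, we obtain the unit vector indexed by the edge $i\pi(i)$. The columns $(i,l)$ with $l<d$ are unchanged. Hence $r_d(G)\geq|T|+r_{d-1}(G-T)$, which is equivalent to the claim.
\end{proof}

\section{Adding vertices}\label{adding-sect}

In this section we assume $d\geq2$ and write $k=d-1$. If a vertex is sent to infinity along the last coordinate axis, then its edges force the last coordinate of a motion to be constant on its neighborhood. This suggests the following definition.

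\begin{defn}
A vertex $a$ of $G$ is an \emph{anchor} if every $d$-motion $u$ of $G-a$ for which $u_{id}$ is constant on $N(a)$ is a translation.
\end{defn}

We first show that an anchor of small degree certifies rigidity, and then explain how to find anchors.

\subsection{Anchors of small degree}

A vertex at infinity can move freely in the first $k$ coordinates, so the degeneration just described loses $k$ from the rank. To recover this loss, we note that each of these $k$ coordinates sweeps out a curve of columns. Independently moving points on curves span as much as one could expect. This is the principle behind the classical fact that curves have no defective secant varieties; see \cite{Adlandsvik}. We use it in the following form.

\begin{thm}[Rado \cite{Rado}]\label{rado-thm}
Let $S_1,\dots,S_k$ be finite subsets of a vector space. If $\bigcup_{l\in I}S_l$ spans a subspace of dimension at least $|I|$ for every $I\subseteq[k]$, then there are linearly independent vectors $s_1\in S_1,\dots,s_k\in S_k$.
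\end{thm}

The symmetry of the $\ell_p$-norm reduces Rado's conditions to the single case $I=[k]$.

\begin{prop}\label{anchor-prop}
Suppose $|E|\geq d(n-1)$. If $G$ has an anchor $a$ such that $\deg a\leq3k+1$ and $G-a$ is $d$-independent, then $G$ is $d$-rigid.
\end{prop}

\begin{proof}
Let $N=N(a)$, and let $\KK_0$ be the field generated by the $x_{il}$ with $i\neq a$. Let $U$ be the space of $d$-motions of $G-a$ over $\KK_0$. As $G-a$ is independent,
\[
\dim U=d(n-1)-|E|+|N|\leq|N|.
\]
In particular, $N$ is nonempty. Let $Z\subseteq\KK_0^N$ be the image of $U$ under the map $u\mapsto(u_{id})_{i\in N}$. Since $a$ is an anchor, the kernel of this map consists of the translations in the first $k$ coordinates. Therefore
\begin{equation}\label{codim-eq}
\dim\KK_0^N/Z\geq k.
\end{equation}

For $l\in[k]$ define $\phi_l(y)=((y-x_{il})^q)_{i\in N}$, and let $\Phi_l$ be the span of $\phi_l(0),\phi_l(1),\dots,\phi_l(q)$. Equivalently, $\Phi_l$ is the span of the vectors $(x_{il}^m)_{i\in N}$ for $0\leq m\leq q$. For $I\subseteq[k]$ set
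\[
f(I)=\dim\Big(Z+\sum_{l\in I}\Phi_l\Big)-\dim Z.
\]
The sum of all the spaces $\Phi_l$ is spanned by the values of $qk+1$ distinct monomials at $|N|$ generic points. Since $|N|\leq3k+1\leq qk+1$, this sum is $\KK_0^N$. By \eqref{codim-eq}, we have $f([k])\geq k$.

A permutation of $[k]$ acts on $\KK_0$ as a field automorphism, by permuting the second indices of the $x_{il}$ and fixing each $x_{id}$. If we apply this automorphism to the entries of a motion and permute its first $k$ columns in the same way, then we get another motion. Hence the automorphism, applied entrywise to $\KK_0^N$, preserves $Z$. It also permutes the spaces $\Phi_l$ and preserves dimensions. It follows that $f(I)$ depends only on $|I|$, and we write $f(I)=f_{|I|}$.

The function $f$ is submodular, so the sequence $0=f_0,f_1,\dots,f_k$ is concave. Thus $f_j\geq jf_k/k\geq j$ for all $j$. By Theorem~\ref{rado-thm}, there are integers $y_1,\dots,y_k$ such that $\phi_1(y_1),\dots,\phi_k(y_k)$ are linearly independent modulo $Z$.

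Every $d$-motion of $G$ differs by a translation from one that vanishes at $a$. The latter motions form the kernel of the map
\[
M:U\otimes_{\KK_0}\KK\to\KK^N,\qquad u\mapsto\Big(\sum_{l=1}^d(x_{al}-x_{il})^qu_{il}\Big)_{i\in N}.
\]
Choose a basis of $U$ consisting of the unit translations in the first $k$ coordinates, followed by lifts of a basis of $Z$. In the resulting matrix for $M$, divide all but the first $k$ columns by $x_{ad}^q$, let $x_{ad}\to\infty$, and set $x_{al}=y_l$ for $l\in[k]$. The columns become $\phi_1(y_1),\dots,\phi_k(y_k)$ followed by a basis of $Z$. These are linearly independent, so $M$ is injective and $G$ is $d$-rigid.
\end{proof}

\subsection{Anchors from dominating edges}

To show that $a$ is an anchor, we send a second vertex to infinity. This vertex may have very large degree, so the preceding argument is not available. We instead extract one coefficient of a determinant, using the fact that $(y-z)^q$ contains no squarefree monomial.

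\begin{lem}\label{star-lem}
Let $H$ be a graph, let $v$ be a vertex of $H$, and let $S$ be a set of $m$ neighbors of $v$. Let $\LL$ be a field of characteristic zero. Suppose $\omega_1,\dots,\omega_m\in\LL^{E(H)}$ and $w_1,\dots,w_m\in\LL^{V(H)}$ are such that each $w_s(v)=0$ and the matrices $(\omega_r(vi))_{r\in[m],i\in S}$ and $(w_s(i))_{i\in S,s\in[m]}$ are invertible. If $z_i$ for $i\in V(H)$ are indeterminates over $\LL$, then the $m\times m$ matrix $P$ with entries
\[
P_{rs}=\sum_{ij\in E(H)}\omega_r(ij)\,(z_i-z_j)^q\,(w_s(i)-w_s(j))
\]
has nonzero determinant.
\end{lem}

\begin{proof}
Set $z_v=-1$ and work modulo the ideal generated by the squares $z_i^2$ with $i\neq v$. Since $q\geq3$, we have $(z_i-z_j)^q\equiv0$ whenever $i,j\neq v$. We also have $(z_i+1)^q\equiv1+qz_i$. Therefore
\[
P_{rs}\equiv\sum_{i\in N(v)}\omega_r(vi)\,(1+qz_i)\,w_s(i).
\]
Expand $\det P$ by the Cauchy--Binet formula as a sum over the $m$-element subsets of $N(v)$. Only the subset $S$ contributes to the coefficient of $\prod_{i\in S}z_i$. This coefficient is $q^m$ times the product of the determinants of the two given matrices, so it is nonzero.
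\end{proof}

An edge $ab$ is \emph{dominating} if every other vertex is adjacent to $a$ or to $b$.

\begin{prop}\label{dominating-prop}
Let $ab$ be a dominating edge of a graph $G$ with at least three vertices, and suppose that $H=G-a-b$ is $k$-rigid. Let $c=|N(a)\cap N(b)|$ and $D=V(H)\setminus N(a)$. Then $a$ is an anchor if either of the following holds:
\begin{itemize}
\item[(a)] One has $c\geq k$.
\item[(b)] For some $v\in N(a)\setminus\{b\}$, the set $F$ of edges from $v$ to $D$ satisfies
\begin{equation}\label{drop-eq}
\sigma_k(H)-\sigma_k(H-F)\geq k-c.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Write $C=N(a)\cap N(b)$, so that the neighborhood of $b$ in $G-a$ is $C\sqcup D$. Fix a vertex $h$ of $H$. After subtracting a translation, we need only consider the $d$-motions $u$ of $G-a$ with $u_{id}=0$ for $i\in N(a)$ and $u_{hl}=0$ for $l\in[k]$. In particular, $u_{bd}=0$. We must show that the resulting linear system has only the zero solution. For $i\in V(H)$ write $w(i)=u_{id}$, so that $w$ is supported on $D$.

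The indeterminate $t=x_{bd}$ appears only in the equations for the edges $bi$ with $i\in C\sqcup D$. Change unknowns by setting $u_{bl}=t^q\tau_l$ for $l\in[k]$, divide these equations by $t^q$, and let $t\to\infty$. They become
\begin{equation}\label{limit-eq}
w(i)=g_i(\tau)\quad\text{for }i\in C\sqcup D,\qquad\text{where}\quad g_i(\tau)=\sum_{l=1}^k(x_{bl}-x_{il})^q\tau_l.
\end{equation}
The remaining equations are unchanged:
\begin{equation}\label{rest-eq}
\sum_{l=1}^k(x_{il}-x_{jl})^q(u_{il}-u_{jl})+(x_{id}-x_{jd})^q(w(i)-w(j))=0\qquad\text{for }ij\in E(H).
\end{equation}
It suffices to show that this degenerate system has only the zero solution. For that, it is enough to prove that $\tau=0$. Indeed, \eqref{limit-eq} then gives $w=0$, and \eqref{rest-eq} says that the other unknowns form a $k$-motion of $H$ vanishing at $h$. As $H$ is $k$-rigid, this motion is zero.

The minors of \eqref{generic-eq} are nonzero, so any $k$ or fewer of the linear forms $g_i$ are independent. We have $g_i(\tau)=w(i)=0$ for $i\in C$. This proves that $\tau=0$ when $c\geq k$.

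Now assume that $m=k-c$ is positive and that (b) holds. Let $\LL$ be the field generated by the $x_{il}$ with $l\in[k]$, and consider the space of $k$-stresses of $H$ over $\LL$. By \eqref{drop-eq}, its projection to $\LL^F$ has rank at least $m$. Hence there are stresses $\omega_1,\dots,\omega_m$ and a set $S\subseteq D\cap N(v)$ of size $m$ such that $(\omega_r(vi))_{r\in[m],i\in S}$ is invertible.

Let $\tau^{(1)},\dots,\tau^{(m)}\in\LL^k$ be a basis for the common kernel of the forms $g_i$ with $i\in C$. Define $w_s(i)=g_i(\tau^{(s)})$ for $i\in D$, and $w_s(i)=0$ for the other vertices of $H$. Then $w_s(v)=0$ because $v\notin D$. The matrix $(w_s(i))_{i\in S,s\in[m]}$ is invertible because the $k$ forms $g_i$ with $i\in C\sqcup S$ are independent.

In any solution of the degenerate system, we can write $\tau=\sum_s\lambda_s\tau^{(s)}$, and then $w=\sum_s\lambda_sw_s$. Multiply \eqref{rest-eq} by $\omega_r(ij)$ and sum over the edges of $H$. The terms with $l\in[k]$ cancel since $\omega_r$ is a $k$-stress. What remains is the equation $P\lambda=0$, where $P$ is the matrix in Lemma~\ref{star-lem} with $z_i=x_{id}$. These elements are algebraically independent over $\LL$, so the lemma gives $\lambda=0$ and $\tau=0$.
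\end{proof}

\section{Rigidity of joins}\label{join-sect}

We now prove Theorem~\ref{main-thm}, in the equivalent form
\begin{equation}\label{sigma-eq}
\sigma_d(G)=\max\{0,\ |E|-d(n-1)\}\qquad\text{for every $d$-join $G$.}
\end{equation}
Any edge between the two sides of a join is dominating. Our task is to choose one that satisfies the hypotheses of both propositions in Section~\ref{adding-sect}.

\subsection{The inductive step}

We argue by induction on $d$ and then on $n$. Until the proof of Theorem~\ref{main-thm} is complete, we fix a $d$-join $G$ with $d\geq2$ and $|E|\geq d(n-1)$, and we set $k=d-1$. We assume that \eqref{sigma-eq} holds in all smaller dimensions, and for all $d$-joins with fewer than $n$ vertices.

Let $\iota(v)$ be the number of inner edges at a vertex $v$. Given vertices $a\in A$ and $b\in B$ on opposite sides, we use the notation $H$, $c$, $D$ from Proposition~\ref{dominating-prop}. Then $c=\iota(a)+\iota(b)$, and $D$ consists of the vertices of $A\setminus\{a\}$ that are not adjacent to $a$. Once a vertex $v\in N(a)\setminus\{b\}$ is chosen, $F$ denotes the set of edges from $v$ to $D$.

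\begin{lem}\label{step-lem}
Suppose $a\in A$ and $b\in B$ are such that $c\leq2k$.
\begin{itemize}
\item[(a)] The graph $H$ is $k$-rigid and $\sigma_k(H)\geq2k-c$.
\item[(b)] Assume that $\deg a\leq3k+1$ and that $G-a$ is $d$-independent. If $c\geq k$, or if \eqref{drop-eq} holds for some $v\in N(a)\setminus\{b\}$, then $G$ is $d$-rigid.
\item[(c)] If $c<k$ and $v\in B\setminus\{b\}$ has $\iota(v)\leq\iota(b)$, then $\sigma_k(H-F)=\sigma_k(H-v)$.
\end{itemize}
\end{lem}

\begin{proof}
Exactly $n-1+c$ edges meet $\{a,b\}$. So $H$ is a $k$-join with $n-2$ vertices and at least $k(n-1)-c=k(n-3)+(2k-c)$ edges, and part (a) holds by induction. Part (b) then follows from Propositions~\ref{dominating-prop} and \ref{anchor-prop}. In part (c), the vertex $v$ has $\iota(a)$ neighbors in $A$ and at most $\iota(v)$ neighbors in $B$ in the graph $H-F$. Its degree there is at most $c$, so Lemma~\ref{zero-lem}(a) applies.
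\end{proof}

\subsection{Two large sides}

\begin{prop}\label{large-prop}
If both sides of $G$ have more than $d$ vertices, then $G$ is $d$-rigid.
\end{prop}

\begin{proof}
Deleting any one vertex of $G$ leaves a $d$-join. If one of these graphs has at least $d(n-2)$ edges, then it is $d$-rigid by induction, and so is $G$ by Lemma~\ref{zero-lem}(b). We may therefore assume that they all have fewer edges. By induction, they are all $d$-independent.

If $\delta$ is the minimum degree of $G$, then $\delta n/2\leq|E|<d(n-2)+\delta$, so $\delta\leq2d-1$. On the other hand, $n>2d$, so the average degree is at least $2d-2d/n>2d-1$. The edges between the two sides form a connected spanning subgraph. Hence one of them joins a vertex $a$ with $\deg a\leq2d-1$ to a vertex of degree at least $2d$. Name the sides so that $a\in A$, and let $b$ be a vertex of maximum degree in $B$. Then
\[
\deg a\leq2k+1,\qquad\deg b\geq2k+2,\qquad\text{and}\qquad c\leq\deg a-1\leq2k.
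\]

By Lemma~\ref{step-lem}(b), it remains to verify \eqref{drop-eq} when $c<k$. Choose any $v\in B\setminus\{b\}$. The graph $H-v$ is a $k$-join since $|B|-2\geq k$. Applying Lemma~\ref{step-lem}(c), and then \eqref{sigma-eq} for $H$ and $H-v$, we get
\[
\sigma_k(H)-\sigma_k(H-F)=\min\{\sigma_k(H),\ \deg_Hv-k\}.
\]
The first term is at least $2k-c$ by Lemma~\ref{step-lem}(a). For the second, we have
\[
\deg_Hv\geq|A|-1=\deg b-\iota(b)-1\geq2k+1-c.
\]
Both terms are thus at least $k-c$.
\end{proof}

\begin{ex}
Let $d=3$ and $G=K_{5,6}$. Then $\deg a=5$, $\deg b=6$, and $c=0$. The graph $G-a=K_{5,5}$ has $25<27$ edges and is $3$-independent by induction. We have $H=K_{4,5}$ and $H-v=K_{3,5}$, so $\sigma_2(H)=4$ and $\sigma_2(H-v)=1$. Condition \eqref{drop-eq} reads $3\geq2$.
\end{ex}

\subsection{A side of minimum size}

If $|B|=d$ and $v\in B$, then $H-v$ is no longer covered by the inductive hypothesis. We must choose $a$, $b$, and $v$ with more care.

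\begin{prop}\label{small-prop}
If one side of $G$ has exactly $d$ vertices, then $G$ is $d$-rigid.
\end{prop}

\begin{proof}
Name the sides so that $|B|=d$. There are $d(n-d)$ edges between $A$ and $B$. After deleting inner edges, we may assume that $|E|=d(n-1)$. If $e_A$ and $e_B$ are the numbers of edges inside $A$ and $B$, then
\begin{equation}\label{inner-eq}
e_A+e_B=dk.
\end{equation}

We first check that $G-a$ is $d$-independent for every $a\in A$. If $|A|>d$, then $G-a$ is a $d$-join with at most $d(n-2)$ edges, so this holds by induction. If $|A|=d$, then $G-a=K_{2k+1}$. Lemma~\ref{forest-lem} gives $\sigma_d(K_{2k+1})\leq\sigma_k(K_{2k})$, and the right side is zero by induction.

Whenever $c\leq2k$, we also have $\deg a=d+\iota(a)\leq3k+1$. By Lemma~\ref{step-lem}(b), it is enough to find $a\in A$ and $b\in B$ such that either $k\leq c\leq2k$, or $c<k$ and \eqref{drop-eq} holds for some $v$. Assume from now on that there is no pair of the first kind.

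Let $\beta_0$ and $\beta$ be the least and greatest values of $\iota$ on $B$, so that $0\leq\beta_0\leq\beta\leq k$. Fix $b\in B$ with $\iota(b)=\beta$. Call a vertex $i\in A$ \emph{light} if $\iota(i)+\beta<k$ and \emph{heavy} if $\iota(i)+\beta_0>2k$. Every vertex of $A$ is of one of these types. Indeed, if $\iota(i)+\beta\geq k$, then our assumption gives $\iota(i)+\beta>2k$. This implies $\iota(i)+\beta_0>k$, and the assumption now gives $\iota(i)+\beta_0>2k$.

\medskip\noindent
\emph{Case 1: some vertex is heavy.} We claim that a heavy vertex has a light neighbor in $A$. Otherwise, some component of $G[A]$ has minimum degree greater than $2k-\beta_0$. This component has more than $d$ vertices, so $2e_A>d(2k-\beta_0)$. Since $2e_B\geq d\beta_0$, this contradicts \eqref{inner-eq}.

Choose a light vertex $a$ and a heavy vertex $v$ adjacent to it. Then $c<k$. At most $\iota(a)$ of the neighbors of $v$ in $A$ lie outside $D$, so
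\[
|F|\geq\iota(v)-\iota(a)>k-c.
\]
All edges in $F$ are inner, so $H-F$ is a $k$-join. By induction and Lemma~\ref{step-lem}(a),
\[
\sigma_k(H)-\sigma_k(H-F)=\min\{\sigma_k(H),\ |F|\}\geq k-c,
\]
as needed.

\medskip\noindent
\emph{Case 2: all vertices of $A$ are light.} Let $\alpha$ be the greatest value of $\iota$ on $A$, and choose $a\in A$ with $\iota(a)=\alpha$. Then $c=\alpha+\beta<k$. By \eqref{inner-eq} we have $c\geq1$, so $k\geq2$. Choose any $v\in B\setminus\{b\}$. By parts (a) and (c) of Lemma~\ref{step-lem}, condition \eqref{drop-eq} will follow if we show that
\begin{equation}\label{goal-eq}
\sigma_k(H-v)\leq k.
\end{equation}

Let $A'=A\setminus\{a\}$ and $B'=B\setminus\{b,v\}$, so that $|A'|\geq k$ and $|B'|=k-1$. Let $\rho$ be the number of edges in a maximal forest of $G[A']$. Order the vertices of $H-v$ so that $A'$ precedes $B'$, and so that in each component of $G[A']$ every vertex but the first has an earlier neighbor. Let $a_1$ be the first vertex in this order.

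The forest $T$ of the order consists of the edges from $a_1$ to $B'$ and $\rho$ edges inside $A'$. It contains every edge of $H-v$ at $a_1$. Thus $(H-v)-T$ is the union of the isolated vertex $a_1$ and a $(k-1)$-join with sides $A'\setminus\{a_1\}$ and $B'$. This join has at most $dk-c-\rho$ inner edges.

For a $j$-join with a side of size $j$ and with $e$ inner edges, the right side of \eqref{sigma-eq} in dimension $j$ is $\max\{0,e-j(j-1)\}$. Lemma~\ref{forest-lem} and the inductive hypothesis in dimension $k-1$ therefore give
\[
\sigma_k(H-v)\leq\max\{0,\ dk-c-\rho-(k-1)(k-2)\}=\max\{0,\ 4k-2-c-\rho\}.
\]
To prove \eqref{goal-eq}, it now suffices to show that $\rho\geq3k-2-c$.

Set $\gamma=\alpha+1$. A component of $G[A']$ with $\nu$ vertices has at most $\nu\min\{\nu-1,\alpha\}/2\leq\gamma(\nu-1)/2$ edges. Summing over components, and using \eqref{inner-eq} together with $2e_B\leq d\beta$, we find that
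\[
\gamma\rho\geq2(e_A-\alpha)\geq d(2k-\beta)-2\gamma.
\]
Since $\gamma\leq k-\beta$, we have $(d-\gamma)(2k-\beta-\gamma)\geq0$. Rearranging this inequality gives
\[
\frac{d(2k-\beta)}{\gamma}\geq d+2k-\beta-\gamma=3k-c.
\]
Hence $\rho\geq3k-c-2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
If $d=1$, then $R_1(G)$ is the signed incidence matrix of a connected graph with its rows rescaled, so it has rank $n-1$. Suppose $d\geq2$, and assume the theorem in smaller dimensions and for $d$-joins with fewer than $n$ vertices. By Propositions~\ref{large-prop} and \ref{small-prop}, every $d$-join with $n$ vertices and at least $d(n-1)$ edges is $d$-rigid.

If a $d$-join with $n$ vertices has fewer edges, then we can add inner edges until it has exactly $d(n-1)$, because $n\geq2d$ implies $\binom n2\geq d(n-1)$. The enlarged graph is $d$-rigid and hence $d$-independent. The original graph is then $d$-independent as well.
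\end{proof}

\subsection{Complete multipartite graphs}

Theorem~\ref{multi-thm} makes no assumption about the sizes of the parts. The next lemma explains why none is needed.

\begin{lem}\label{split-lem}
A complete multipartite graph with $n\geq2$ vertices and at least $d(n-1)$ edges is a $d$-join.
\end{lem}

\begin{proof}
Let $r=n-2d$. The number of nonadjacent pairs of vertices is at most $\binom n2-d(n-1)=r(n-1)/2$, so $r\geq0$. Let $m_1\leq m_2\leq\cdots$ be the sizes of the parts. We claim that
\begin{equation}\label{gap-eq}
m_j\leq m_1+\dots+m_{j-1}+r+1\qquad\text{for all }j.
\end{equation}
Suppose this fails for some $j$, and let $s=m_1+\dots+m_{j-1}$. Each of the $n-s$ vertices in the remaining parts is nonadjacent to at least $s+r+1$ others, and $n-s\geq m_j>r+1$. Twice the number of nonadjacent pairs is then at least
\[
(n-s)(s+r+1)=n(r+1)+s(n-s-r-1)>r(n-1),
\]
which is a contradiction.

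It follows from \eqref{gap-eq}, by induction on $j$, that consecutive subset sums of $m_1,\dots,m_j$ differ by at most $r+1$. The subset sums of all the parts run from $0$ to $n$, so one of them is among the $r+1$ integers $d,d+1,\dots,n-d$. The union of the corresponding parts is a side of a $d$-join.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{multi-thm}]
A $d$-rigid graph has at least $d(n-1)$ edges. The converse for complete multipartite graphs is trivial if $n=1$, and otherwise follows from Lemma~\ref{split-lem} and Theorem~\ref{main-thm}. The formula for $r_d(K_{s,t})$ is a case of Theorem~\ref{main-thm} when $s,t\geq d$. If instead $s<d$, say, then we may remove the $t$ vertices of degree $s$ one at a time using Lemma~\ref{zero-lem}(a). This shows that $r_d(K_{s,t})=st$, which is at most $d(s+t-1)$.
\end{proof}

\section{Future directions}\label{future-sect}

We close with two questions that our arguments leave unanswered.

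\subsection{Joins with a small side}

Our induction depends on the fact that every $k$-join is either $k$-rigid or $k$-independent. This dichotomy fails if one side may have fewer than $k$ vertices, since the other side can then contain both a large clique and vertices with no inner edges. The graph $H$ in Proposition~\ref{dominating-prop} may then have stresses and nontrivial motions at the same time.

\begin{problem}
Extend Proposition~\ref{dominating-prop} to graphs $H$ that are not $k$-rigid, and deduce Conjecture~\ref{kp-conj} for all graphs with disconnected complement.
\end{problem}

\subsection{Global rigidity}

Corollary~\ref{global-cor} asks for $n-1$ more edges than rigidity does. In the plane, by contrast, a $2$-connected graph is generically globally rigid as soon as it remains rigid after the deletion of any edge \cite{SugiyamaTanigawa}.

\begin{problem}
For $d\geq2$, is every generic placement in $\ell_p^d$ of a $d$-join with more than $d(n-1)$ edges and minimum degree at least $d+1$ globally rigid?
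\end{problem}

\end{document}
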